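\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\coNP}{\text{coNP}}
\newcommand{\NP}{\text{NP}}
\renewcommand{\P}{\mathcal{P}}

\title{A short proof that identifying\\ Head Elementary Set Free programs is coNP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fassetti and Palopoli proved that identifying head-elementary-set-free programs
is $\coNP$-complete, answering a question of Gebser, Lee and Lierler. This note
gives a shorter and self-contained proof. Membership follows from one choice of
a minimal set and a forward-chaining test. Hardness follows from a reduction
with one rule for each atom and a single disjunctive fact.
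\end{abstract}

\section{Introduction}

Deciding whether a disjunctive logic program has a stable model is
$\Sigma^P_2$-complete \cite{EG95}, so it is useful to know when the disjunctions
of a program can be removed cheaply. For head-cycle-free programs this is done
by shifting head atoms into rule bodies \cite{BD94}. Gebser, Lee and Lierler
\cite{GLL07,GLL11} showed that shifting remains correct on the larger class of
head-elementary-set-free (HEF) programs, and asked whether this class can be
recognized efficiently. Fassetti and Palopoli \cite{FP10} proved that
recognizing it is $\coNP$-complete. Later work takes this result as a starting
point \cite{ABFP14,JWX15}, and we know of no other proof of it.

The membership proof in \cite{FP10} removes disjunctive rules from a witness
program one at a time, by an induction with two cases. It then calls on the
polynomial-time test for elementary sets of non-disjunctive programs
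\cite{GS05,GLL06}. Here all such rules are set aside at once, and the resulting
certificate is checked by plain forward chaining. Neither the induction nor the
external test is needed. The hardness proof in \cite{FP10} uses ten kinds of
rules, and determines the shape of the relevant elementary sets through two
preliminary theorems and five claims. Here there are two fixed rules and one rule
schema. The shape of an elementary set never has to be determined: applying the
definition once per clause yields a satisfying assignment. The only result we
assume is the $\NP$-completeness of 3-SAT \cite{Karp72}.

Several ingredients come from earlier work. Theorem~\ref{theo:certificate} below
is a variant of \cite[Theorem~3]{FP10}, whose proof also passes to a minimal
non-outbound set. Such sets are used in \cite{ABFP14} as well. Forward chaining
is the usual computation of the least model of a Horn theory \cite{DG84}. From
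the reduction in \cite{FP10} we keep the idea of a long cycle through the two
head atoms of a single disjunctive rule, whose steps can be blocked by extra
body atoms. Choosing one literal occurrence per clause, with complementary
occurrences in conflict, goes back to Karp \cite{Karp72}. Its layered form is
that of Gabow, Maheshwari and Osterweil \cite{GMO76} for paths avoiding
forbidden pairs. Conflicts are encoded by chords in the hardness proofs for
induced paths and cycles \cite{Bie91,BHT12}, and the extra body atoms below play
the same role.

Section~\ref{sect:prelim} fixes the notation, and Section~\ref{sect:hef} defines
HEF programs. Membership in $\coNP$ is proved in Section~\ref{sect:memb}, and
$\coNP$-hardness in Section~\ref{sect:hard}.

\section{Preliminaries}\label{sect:prelim}

A \emph{program} $\P$ is a finite set of propositional rules $B,F\rightarrow H$.
The \emph{head} $H$ is a set of atoms, read disjunctively. The set $B$ consists
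of atoms and the set $F$ of negated atoms, and either may be empty. Since $F$
occurs in none of the conditions below, we write a rule as $B\rightarrow H$ and
call $B$ its \emph{body}.

A rule is \emph{disjunctive} if $|H|>1$. A set $Y$ of atoms occurring in $\P$ is
a \emph{disjunctive set} if $|H\cap Y|>1$ for some rule $B\rightarrow H$ of $\P$.

\section{Head-elementary-set-free programs}\label{sect:hef}

In the following definitions, $\P$ is a program and $Y$ is a set of atoms
occurring in it.

\begin{definition}[Outbound Set \cite{GLL06}]
Let $Z\subseteq Y$. A rule $B\rightarrow H$ \emph{enters $Z$ in $Y$} if
\[
\emptyset\neq H\cap Y\subseteq Z
\qquad\text{and}\qquad
\emptyset\neq B\cap Y\subseteq Y\setminus Z .
\]
The set $Z$ is \emph{outbound} in $Y$ if some rule of $\P$ enters it in $Y$.
\end{definition}

The display restates the four conditions of \cite{GLL06,FP10}: $H$ meets $Z$ but
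not $Y\setminus Z$, and $B$ meets $Y\setminus Z$ but not $Z$.

\begin{definition}[Elementary Set \cite{GLL06}]
A nonempty set $Y$ is \emph{elementary} if each of its nonempty proper subsets
is outbound in $Y$.
\end{definition}

\begin{definition}[Head-Elementary-Set-Free Program \cite{GLL07}]
The program $\P$ is \emph{HEF} if no set is both elementary and disjunctive.
\end{definition}

\begin{example}\label{ex:basic}
Let $\P=\{\,p\rightarrow q\vee r;\ \ q\rightarrow r;\ \ r\rightarrow q;\ \
q,r\rightarrow p\,\}$ and $E=\{p,q,r\}$. In $E$, the first rule enters
$\{q,r\}$, the second enters $\{r\}$ and $\{p,r\}$, the third enters $\{q\}$ and
$\{p,q\}$, and the last enters $\{p\}$. Thus $E$ is elementary. It is also
disjunctive, so $\P$ is not HEF.
\end{example}

\section{Complexity Analysis: Membership}\label{sect:memb}

Deciding whether a given set is elementary is itself $\coNP$-complete
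\cite{GLL06}, so guessing an arbitrary elementary disjunctive set is not enough.
We show that some such set always passes a simple test.

Call a rule $B\rightarrow H$ \emph{definite on $Y$} if $B\cap Y\neq\emptyset$ and
$|H\cap Y|=1$. For $a\in Y$, let $R_Y(a)$ be the set obtained by forward chaining
from $a$ with these rules. That is, start with $R=\{a\}$ and repeat the following
step until $R$ can no longer grow: if a rule of $\P$ is definite on $Y$ and has
$B\cap Y\subseteq R$, add the atom of $H\cap Y$ to $R$.

\begin{theorem}\label{theo:certificate}
A program $\P$ is not HEF if and only if it has a disjunctive set $Y$ such that
$R_Y(a)=Y$ for every $a\in Y$.
\end{theorem}

\begin{proof}
($\Leftarrow$) Let $Z$ be a nonempty proper subset of $Y$, and pick
$a\in Y\setminus Z$. Forward chaining from $a$ reaches all of $Y$, and the first
rule that adds an atom of $Z$ enters $Z$ in $Y$. Hence $Y$ is elementary, and
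$\P$ is not HEF.

($\Rightarrow$) Let $E$ be elementary and disjunctive. Call a subset of $E$
\emph{sealed} if no rule definite on $E$ enters it in $E$. The set $E$ itself is
sealed, so there is an inclusion-minimal nonempty sealed set $Y\subseteq E$.

The set $Y$ is disjunctive. This is clear if $Y=E$. Otherwise some rule enters
$Y$ in $E$, because $E$ is elementary. That rule is not definite on $E$, so it
has at least two head atoms in $E$, and they lie in $Y$.

Now fix $a\in Y$ and put $Z=Y\setminus R_Y(a)$. Suppose that a rule
$B\rightarrow H$ definite on $E$ enters $Z$ in $E$, so that $H\cap E=\{h\}$ with
$h\in Z$. The body $B$ meets $Y$, since otherwise the rule would enter the sealed
set $Y$. As $B$ misses $Z$, we have $\emptyset\neq B\cap Y\subseteq R_Y(a)$. But
$H\cap Y=\{h\}$, so forward chaining adds $h$ to $R_Y(a)$, contradicting
$h\in Z$. Thus $Z$ is sealed. Since $a\notin Z$, the minimality of $Y$ gives
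$Z=\emptyset$, that is, $R_Y(a)=Y$.
\end{proof}

\begin{example}
In Example~\ref{ex:basic} the set $E$ fails the test, because $R_E(p)=\{p\}$. The
proof replaces it by the sealed set $Y=\{q,r\}$, which is disjunctive and
satisfies $R_Y(q)=R_Y(r)=Y$.
\end{example}

\begin{theorem}[HEF Problem-Membership]\label{theo:memb}
The problem of identifying HEF programs belongs to $\coNP$.
\end{theorem}

\begin{proof}
To certify that $\P$ is not HEF, guess a set $Y$ as in
Theorem~\ref{theo:certificate}. One scan of $\P$ checks that $Y$ is disjunctive,
and each set $R_Y(a)$ is computed in at most $|Y|$ further scans.
\end{proof}

\section{Complexity Analysis: Hardness}\label{sect:hard}

Let $\Phi=C_1\wedge\dots\wedge C_n$ be a formula whose clauses have one to three
literals each, and write $\bar\ell$ for the complement of a literal $\ell$. The
atoms of the program $\P^\Phi$ are two special atoms $s,t$ and the literal
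occurrences of $\Phi$. They are arranged in layers:
\[
L_0=\{s\},\qquad
L_i=\{(i,\ell) : \ell\in C_i\}\quad (1\le i\le n),\qquad
L_{n+1}=\{t\}.
\]
For an occurrence $v=(i,\ell)$, let
\[
K(v)=\{(j,\bar\ell) : i<j\le n,\ \bar\ell\in C_j\}
\]
be the set of \emph{later} occurrences that contradict it, and let
$K(t)=\emptyset$. The rules of $\P^\Phi$ are:
\begin{enumerate}
\item $\rightarrow s\vee t$;
\item $t\rightarrow s$;
\item $L_{i-1}\cup K(v)\rightarrow v$, for each $1\le i\le n+1$ and each
      $v\in L_i$.
\end{enumerate}

\begin{theorem}[HEF Problem-Hardness]\label{theo:hard}
The problem of identifying HEF programs is $\coNP$-hard.
\end{theorem}

\begin{proof}
The program $\P^\Phi$ can be built in polynomial time, and its disjunctive sets
are those containing both $s$ and $t$. It therefore suffices to show that $\Phi$
is satisfiable if and only if some elementary set contains $s$ and $t$.

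($\Rightarrow$) Given a satisfying assignment, choose for each $1\le i\le n$ an
occurrence $v_i\in L_i$ of a true literal, and let $E=\{s,v_1,\dots,v_n,t\}$.
Each $K(v_i)$ consists of occurrences of a false literal, so it misses $E$. Once
the atoms outside $E$ are deleted from their bodies, the rules for
$v_1,\dots,v_n,t,s$ form the cycle
\[
s\rightarrow v_1\rightarrow\dots\rightarrow v_n\rightarrow t\rightarrow s .
\]
If $Z$ is a nonempty proper subset of $E$, some step of this cycle leads from
$E\setminus Z$ into $Z$, and the corresponding rule enters $Z$ in $E$. Hence $E$
is elementary.

($\Leftarrow$) Let $E$ be an elementary set containing $s$ and $t$. For each
$1\le i\le n$, the set
\[
Z_i=E\cap(L_i\cup\dots\cup L_{n+1})
\]
contains $t$ but not $s$, so some rule enters it in $E$. Rule~1 has an empty
body and rule~2 has head $s$, so this is the rule of type~3 for some atom
$v_i\in Z_i$. Its body meets $E\setminus Z_i$, and so contains an atom from a
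layer before $L_i$. No rule of type~3 reaches back more than one layer, hence
$v_i\in L_i$.

The body of this rule also misses $Z_i$, which contains $v_j$ for all
$i<j\le n$. Thus $v_j\notin K(v_i)$ whenever $i<j\le n$. So $v_1,\dots,v_n$
select one literal from each clause, and no two of these literals are
complementary. Making them all true satisfies $\Phi$.
\end{proof}

\begin{example}
For $\Phi=(A_1\vee A_2)\wedge\neg A_1$, write $p=(1,A_1)$, $q=(1,A_2)$ and
$r=(2,\neg A_1)$. Then
\[
\P^\Phi=\{\ \rightarrow s\vee t;\quad t\rightarrow s;\quad s,r\rightarrow p;\quad
s\rightarrow q;\quad p,q\rightarrow r;\quad r\rightarrow t\ \}.
\]
The consistent choice $\{s,q,r,t\}$ is elementary. The inconsistent choice
$\{s,p,r,t\}$ is not: the atom $r$ in the body of $s,r\rightarrow p$ prevents
that rule from entering $\{p,r,t\}$.
\end{example}

\begin{remark}
The programs built in \cite{FP10} have linearly many rules, each with at most two
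body atoms. This is not needed for Theorem~\ref{theo:hard}, but the same proof
gives it. Append to $\Phi$ a clause $A\vee\neg A$ for each variable $A$. For an
occurrence $v=(i,\ell)$ in an original clause, let $K(v)$ consist only of the
occurrence of $\bar\ell$ in an appended clause. For all other $v$, let
$K(v)=\emptyset$. Replace each rule of type~3 by the rules
$\{u\}\cup K(v)\rightarrow v$ with $u\in L_{i-1}$. A satisfying assignment gives
the same cycle as before. Conversely, an elementary set containing $s$ and $t$
again gives atoms $v_i\in L_i$ with $v_j\notin K(v_i)$ for $i<j$. Those in the
appended layers define an assignment, and it makes the literals of all the others
true.
\end{remark}

\section{Conclusions}

Theorems~\ref{theo:memb} and~\ref{theo:hard} together give the result of Fassetti
and Palopoli: identifying HEF programs is $\coNP$-complete. Both were derived
directly from the definition of an outbound set, without dependency graphs or
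witness programs. The reduction also shows that hardness holds for negation-free
programs consisting of one fact $s\vee t$ and exactly one non-disjunctive rule
for each atom. Unless $\text{P}=\NP$, limiting the number of rules that define
an atom in this way therefore does not make recognition tractable.

\begin{thebibliography}{99}

\bibitem{ABFP14}
F.~Angiulli, R.~Ben-Eliyahu-Zohary, F.~Fassetti and L.~Palopoli.
On the tractability of minimal model computation for some CNF theories.
\emph{Artificial Intelligence} 210 (2014), 56--77. arXiv:1310.8120.

\bibitem{BHT12}
J.~Bang-Jensen, F.~Havet and N.~Trotignon.
Finding an induced subdivision of a digraph.
\emph{Theoretical Computer Science} 443 (2012), 10--24. arXiv:1309.1553.

\bibitem{BD94}
R.~Ben-Eliyahu and R.~Dechter.
Propositional semantics for disjunctive logic programs.
\emph{Annals of Mathematics and Artificial Intelligence} 12 (1994), 53--87.

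\bibitem{Bie91}
D.~Bienstock.
On the complexity of testing for odd holes and induced odd paths.
\emph{Discrete Mathematics} 90 (1991), 85--92.

\bibitem{DG84}
W.~F.~Dowling and J.~H.~Gallier.
Linear-time algorithms for testing the satisfiability of propositional Horn
formulae. \emph{Journal of Logic Programming} 1 (1984), 267--284.

\bibitem{EG95}
T.~Eiter and G.~Gottlob.
On the computational cost of disjunctive logic programming: propositional case.
\emph{Annals of Mathematics and Artificial Intelligence} 15 (1995), 289--323.

\bibitem{FP10}
F.~Fassetti and L.~Palopoli.
On the complexity of identifying head-elementary-set-free programs.
\emph{Theory and Practice of Logic Programming} 10 (2010), 113--123.
arXiv:0905.3802.

\bibitem{GMO76}
H.~N.~Gabow, S.~N.~Maheshwari and L.~J.~Osterweil.
On two problems in the generation of program test paths.
\emph{IEEE Transactions on Software Engineering} 2 (1976), 227--231.

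\bibitem{GLL06}
M.~Gebser, J.~Lee and Y.~Lierler.
Elementary sets for logic programs.
In \emph{Proc. AAAI 2006}. arXiv:2307.09168.

\bibitem{GLL07}
M.~Gebser, J.~Lee and Y.~Lierler.
Head-elementary-set-free logic programs.
In \emph{Proc. LPNMR 2007}.

\bibitem{GLL11}
M.~Gebser, J.~Lee and Y.~Lierler.
On elementary loops of logic programs.
\emph{Theory and Practice of Logic Programming} 11 (2011), 953--988.
arXiv:1012.5847.

\bibitem{GS05}
M.~Gebser and T.~Schaub.
Loops: relevant or redundant?
In \emph{Proc. LPNMR 2005}, 53--65.

\bibitem{JWX15}
J.~Ji, H.~Wan and P.~Xiao.
On elementary loops and proper loops for disjunctive logic programs.
In \emph{Proc. AAAI 2015}.

\bibitem{Karp72}
R.~M.~Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, Plenum Press, 1972, 85--103.

\end{thebibliography}

\end{document}
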